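\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0em}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\CH}{CH}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\wt}{\widetilde}

\title{Divisors of arbitrary degree in projective bundles over the projective line whose complement is affine space}
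\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $X$ be an $n$-dimensional projective bundle over $\PP^1$. Van Dobben de Bruyn determined which unions of hyperplane subbundles of $X$ have complement $\A^n$. We remove the hypothesis on the degree. In every dimension, we classify the divisors with complement $\A^n$ whose components are smooth in codimension $2$. For $n=2$ we give a criterion without any hypothesis on the divisor. We also treat the union of a hyperplane bundle and an arbitrarily singular quadric bundle in every dimension, up to one explicit family. The appendix contains examples showing that the hypotheses are sharp.
\end{abstract}

\section{Introduction}
Let $\mathscr E$ be a vector bundle of rank $n\geq 2$ on $\PP^1$ over an algebraically closed field, and let $\pi\colon X=\PP(\mathscr E)\to\PP^1$ be the projection. We ask for which closed subsets $Z\subseteq X$ the complement $U=X\setminus Z$ is isomorphic to $\A^n$. Write $f$ for the class of a fibre and $h$ for the tautological class. A divisor $D\sim dh+af$ is said to have \emph{degree} $d$, and $D_p$ denotes its fibre over $p\in\PP^1$.

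Van Dobben de Bruyn \cite[Thm.~1]{vDdB} answered the question when all components of $Z$ are divisors of degree $1$: in that case $U\cong\A^n$ if and only if $Z$ is as in (b) below. Our first result allows components of any degree. Call a variety \emph{smooth in codimension $2$} if its singular locus is empty or has codimension at least $3$. Prime divisors of degree $1$ are projective subbundles, hence smooth.

\begin{thm}\label{thm 1}
Assume that every irreducible component of $Z$ is smooth in codimension $2$. Then $U\cong\A^n$ if and only if $Z=D\cup E$ for prime divisors $D$ and $E$ satisfying one of the following conditions (for one of the two rulings, if $X=\PP^1\times\PP^1$):
\begin{enumerate}
\item $D$ is a fibre and $E$ has degree $1$;
\item $D$ and $E$ have degree $1$, $E\sim D\pm f$, and $D_p=E_p$ for exactly one $p\in\PP^1$;
\item $n=3$, and up to isomorphism
\[
X=\PP(\OO(1)\oplus\OO(1)\oplus\OO),\qquad D=\{s_0x+s_1y=0\},\qquad E=\{xz+s_1y^2=0\},
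\]
where $s_0,s_1$ are the coordinates on $\PP^1$ and $x,y,z$ those on the fibres.
\end{enumerate}
\end{thm}

Codimension $2$ is optimal: for each $n\geq3$ there are examples of every degree whose components are smooth in codimension $1$ (Example~\ref{Ex normal}). The next two theorems allow arbitrary singularities, and are stated over $\CC$. The first answers the question completely for surfaces, where both components can be singular (Example~\ref{Ex singular}).

\begin{thm}\label{thm 2}
Let $n=2$. Then $U\cong\A^2$ if and only if $Z=D\cup E$ for irreducible curves $D$ and $E$ satisfying all of the following conditions:
\begin{enumerate}
\item $D$ and $E$ form a basis of $\Pic(X)$;
\item $D\setminus E\cong E\setminus D\cong\A^1$;
\item either $D\cdot E=1$, or the strict transforms of $D$ and $E$ on the minimal embedded resolution of $Z$ both have self-intersection at least $-1$.
\end{enumerate}
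\end{thm}

For two divisors of degree $1$, the last condition of Theorem~\ref{thm 1}(b) says that $E\setminus D\cong\A^{n-1}$. In this form the criterion extends to quadrics.

\begin{thm}\label{thm 3}
Let $Z=D\cup E$ for prime divisors $D$ and $E$ of degrees $1$ and $2$.
\begin{enumerate}
\item If $E\sim2D\pm f$ and $E\setminus D\cong\A^{n-1}$, then $U\cong\A^n$.
\item If $U\cong\A^n$, then $E\sim2D\pm f$, and $E\setminus D$ is isomorphic either to $\A^{n-1}$ or to a hypersurface $\{x_1^2+\ldots+x_r^2+s^k=0\}\subseteq\A^n$ with $r,k\geq3$ odd.
\end{enumerate}
In particular, the conditions in \textup{(a)} are necessary and sufficient if $n\leq3$ or if $E\setminus D$ is smooth.
\end{thm}

The analogue of (a) in degree $3$ fails for every $n\geq2$ (Example~\ref{Ex cubic}). We do not know whether the second alternative in (b) occurs; closely related varieties were distinguished from affine space by McLean using symplectic homology \cite{McLean}. Apart from that family, the cases left open over $\CC$ are those where $n\geq3$, some component has degree at least $3$, and some component is not smooth in codimension $2$.

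\subsection*{Relation to earlier work}
The theorem of \cite{vDdB} was motivated by the counterexample to the Jacobian conjecture, and we use it for divisors of degree $1$. Compactifications of $\A^3$ with second Betti number $2$ were studied under various additional hypotheses by M\"uller-Stach \cite{MS} and Kishimoto \cite{Kishimoto}, and by Nagaoka \cite{Nagaoka} when the boundary contains a fibre. For $n=2$, Mori showed that all compactifications of $\A^2$ in Hirzebruch surfaces are related by explicit birational transformations. We know this work only through the account in \cite[\S1]{Nagaoka}, and parts of the necessity in Theorem~\ref{thm 2} may be implicit in it. Hirzebruch surfaces also contain contractible surfaces other than $\A^2$ \cite{Ramanujam,tDP}, so in higher degree the cohomology of $U$ no longer decides the question.

\subsection*{Outline of the paper}
In \S\ref{Sec lemmas} we collect some lemmas on boundary divisors. The main one compares the intersection theory of $D\cap E$ on $D$ with that on $E$, and leads to Theorem~\ref{thm 1} in \S\ref{Sec smooth}. Theorem~\ref{thm 2} is proved in \S\ref{Sec surfaces} using the theory of open surfaces. In \S\ref{Sec quadrics} we prove Theorem~\ref{thm 3}: a computation with $\FF_2$-coefficients determines the degenerate fibres of $E\setminus D$, after which we construct coordinates on $U$.

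\section{Some lemmas on boundary divisors}\label{Sec lemmas}
We recall two facts from \cite[\S\S2--3]{vDdB}. The complement of a prime divisor of degree $1$ is an \emph{affine bundle} over $\PP^1$, that is, a torsor under a vector bundle. If $U\cong\A^n$, then $Z=D\cup E$ for two prime divisors forming a basis of $\Pic(X)$. In particular their degrees $d$ and $e$ are coprime.

Write $C_1,\ldots,C_N$ for the irreducible components of $D\cap E$, and $m_i$ for the multiplicity of the scheme $D\cap E$ along $C_i$. The cycle $\sum m_iC_i$ represents both $E|_D$ and $D|_E$.

\begin{Lemma}\label{Lem cycle}
If $U\cong\A^n$, then there are integers $n_i$ such that $\sum n_iC_i$ is rationally equivalent to $ef|_D$ on $D$ and to $df|_E$ on $E$.
\end{Lemma}

\begin{proof}
The higher Chow group $\CH^2(\A^n,1)$ vanishes by homotopy invariance. By the localisation sequence \cite{Bloch}, the map $\CH_{n-2}(Z)\to\CH_{n-2}(X)$ is therefore injective. The classes $ef|_D$ and $df|_E$ both push forward to $de\,fh$ on $X$, so they agree on $Z$. We conclude by the exact sequence
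\[
\CH_{n-2}(D\cap E)\to\CH_{n-2}(D)\oplus\CH_{n-2}(E)\to\CH_{n-2}(Z)\to0
\]
of \cite[Ex.~1.3.1]{Fulton}.
\end{proof}

\begin{Lemma}\label{Lem identity}
In the situation of Lemma~\ref{Lem cycle}, let $\gamma\subseteq C_i$ be a complete integral curve that avoids $\Sing D\cup\Sing E$ and lies in no other $C_j$. Then
\begin{equation}\label{Eq identity}
n_i\,(E-D)\cdot\gamma=m_i\,(e-d)\,f\cdot\gamma .
\end{equation}
\end{Lemma}

\begin{proof}
Near $\gamma$, every $C_j$ is a Cartier divisor on both $D$ and $E$. For $j\neq i$, the numbers $(C_j\cdot\gamma)_D$ and $(C_j\cdot\gamma)_E$ agree, as both are the length of the scheme $C_j\cap\gamma$. Set $\delta=(C_i\cdot\gamma)_D-(C_i\cdot\gamma)_E$. Intersecting $\sum m_jC_j$ with $\gamma$ on $D$ and on $E$ and subtracting gives $(E-D)\cdot\gamma=m_i\delta$. Doing the same with $\sum n_jC_j$ gives $(e-d)f\cdot\gamma=n_i\delta$.
\end{proof}

The next two lemmas deal with low dimensions. In this section and the next, cohomology is $\ell$-adic for a prime $\ell$ different from the characteristic.

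\begin{Lemma}\label{Lem rational curves}
Let $n=2$, and let $D$ and $E$ be smooth rational curves forming a basis of $\Pic(X)$. Then both have degree at most $1$ for some ruling of $X$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a section with $\sigma^2=-m\leq0$, and set $h_0=\sigma+\frac m2f$. A curve of class $dh_0+\lambda f$ has arithmetic genus $(d-1)(\lambda-1)$. Suppose $D$ has degree $d\geq2$. Then $\lambda=1$ and $0\leq D\cdot\sigma=1-\frac{dm}2$. If $m=1$, then $D\sim2(\sigma+f)$ is not primitive. So $m=0$, and $D\sim d\sigma+f$ has degree $1$ for the other ruling of $\PP^1\times\PP^1$. Write $E\sim e\sigma+\lambda'f$, so that $d\lambda'-e=\pm1$. Since $e=1$ or $\lambda'=1$, we get $\lambda'\leq1$.
\end{proof}

\begin{Lemma}\label{Lem Betti}
Let $n=3$, and let $E\subseteq X$ be a smooth irreducible surface of degree $e\geq3$ with $b_1(E)=0$. Then $b_2(E)\geq e^2+1$.
\end{Lemma}

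\begin{proof}
Choose $h_0\in h+\mathbf Qf$ with $h_0^3=0$, and write $E\equiv eh_0+\lambda f$. Then $c(T_X)=(1+2f)(1+h_0)^3$, so adjunction and Noether's formula give
\[
c_2(E)=3\lambda(e-1)^2+6e-2e^2,\qquad\chi(\OO_E)=1+\tbinom{e-1}2(\lambda-1).
\]
As $b_1=0$, a relatively minimal model of $E$ is rational or has nef canonical class. It thus has $K^2\geq0$ and $c_2=2+b_2>0$, so $\chi(\OO_E)\geq1$. Hence $\lambda\geq1$ and $b_2(E)=c_2(E)-2\geq e^2+1$.
\end{proof}

\section{The criterion for divisors smooth in codimension two}\label{Sec smooth}
A subvariety of $X$ is \emph{horizontal} if it dominates $\PP^1$, and \emph{vertical} otherwise. If $n\geq3$ and $d,e\geq1$, then $D\cap E$ meets every fibre, so it has a horizontal component.

\begin{Prop}\label{Prop high}
Assume that $n\geq4$, that $U\cong\A^n$, and that $1\leq d<e$. Then $\Sing D\cup\Sing E$ meets every horizontal component of $D\cap E$ in dimension at least $n-3$.
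\end{Prop}

\begin{proof}
Suppose that it meets a horizontal $C_i$ in dimension at most $n-4$. A general fibre of $C_i\to\PP^1$ has dimension $n-3\geq1$, and meets $\Sing D\cup\Sing E$ in codimension at least $2$. So Lemma~\ref{Lem identity} applies to a component $\gamma$ of a general complete intersection curve in this fibre. Here $f\cdot\gamma=0$ and $(E-D)\cdot\gamma=(e-d)\deg\gamma\neq0$, so $n_i=0$. The lemma also applies to a general complete intersection curve $\gamma'$ in $C_i$. Since $f\cdot\gamma'>0$, it gives $n_i\neq0$, a contradiction.
\end{proof}

\begin{Prop}\label{Prop three}
Up to isomorphism, the triple of Theorem~\ref{thm 1}\textup{(c)} is the only one with $n=3$, with $D$ and $E$ smooth of degrees $1\leq d<e$, and with $U\cong\A^3$.
\end{Prop}

\begin{proof}
We first check that this triple has the stated properties. The Jacobian criterion shows that $D$ and $E$ are smooth. Their classes $h$ and $2h-f$ form a basis of $\Pic(X)$. Presenting $X$ as a quotient by $\Gm^2$ therefore identifies $U$ with $\{s_0x+s_1y=xz+s_1y^2=1\}\subseteq\A^5$. Set $w=s_0y-z$ and $v=s_0+s_1w$. On $U$ we have $y=1+xw$ and $s_1=1-xv$, so $x,v,w$ generate the coordinate ring, and $U\cong\A^3$.

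Now take any such triple, and write $\Gamma=D\cap E$. Applying \eqref{Eq identity} to $\gamma=C_i$ shows that $n_i\neq0$ whenever $C_i$ is horizontal. Since $\sum n_i\,f\cdot C_i=0$, there are at least two horizontal components, say $C_1$ and $C_2$. There are at most $de$ of them.

As $U\cong\A^3$, we have $H^i(X)\cong H^i(Z)$ for $i\leq4$. The Mayer--Vietoris sequence of $Z=D\cup E$ gives $H^3(D)=H^3(E)=0$, hence $H^1(D)=H^1(E)=0$. Since $H^2(X)\to H^2(D)$ is injective, it also gives
\[
H^1(\Gamma)=0,\qquad N=b_2(D)+b_2(E)-2 .
\]
At most one fibre $D_p$ is contained in $\Gamma$, because two of them would form a loop with $C_1$ and $C_2$. Discard one component of this fibre, if it exists. By Zariski's lemma, the remaining vertical $C_i$ together with $f$ and $h$ are linearly independent in $H^2(D)$. Thus $N\leq de+1+(b_2(D)-2)$, that is,
\[
b_2(E)\leq de+1<e^2+1.
\]
By Lemma~\ref{Lem Betti} we get $(d,e)=(1,2)$, so $E\sim2D+\varepsilon f$ with $\varepsilon=\pm1$.

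It follows that $C_1$ and $C_2$ are the only horizontal components, that they are sections, that $m_1=m_2=1$, and that $n_1=-n_2$. By \eqref{Eq identity} we may assume that $(E-D)\cdot C_1=-1$ and $(E-D)\cdot C_2=1$. Since $(E-D)\cdot D\cdot E=2D^3+3\varepsilon$ is odd, $\Gamma$ has a vertical component. This is a line $L=D_p$, so it is unique, and $b_2(E)=N=3$.

Write $E_p=L+L'$. The sections $C_1$ and $C_2$ meet $L$, so $L'\neq L$ and they do not meet $L'$. Both lines are $(-1)$-curves on $E$, and contracting $L'$ gives a Hirzebruch surface $S$. From $D\cdot L=1$ we get $D|_E=C_1+C_2+L$. With $\mu=C_1\cdot C_2$ on $E$, this yields
\[
C_1^2=-2-\varepsilon-\mu,\qquad C_2^2=-\varepsilon-\mu .
\]
Two sections of $S$ satisfy $(C_1-C_2)^2=0$, so $\varepsilon=-1-2\mu$. Hence $\mu=0$, $C_1^2=-1$ and $C_2^2=1$.

Thus $E$ is the blowup of $\PP^2$ at two distinct points, $C_1$ is one of the exceptional curves, $L$ is the line joining the points, and $C_2$ is a line avoiding them. This configuration is unique up to isomorphism. It determines $(X,D,E)$, because $\pi_*\OO_X(D)\to\pi_*\OO_E(C_1+C_2+L)$ is an isomorphism taking an equation for $D$ to one for $C_1+C_2+L$.
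\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}]
In case (a), $U$ is an affine bundle over $\A^1$, so $U\cong\A^n$. Cases (b) and (c) give affine spaces by \cite[Thm.~1]{vDdB} and Proposition~\ref{Prop three}.

Conversely, let $U\cong\A^n$, and assume $d\leq e$. If $e\leq1$, we are in case (a), or in case (b) by \cite[Thm.~1]{vDdB}. Otherwise $1\leq d<e$, as the degrees are coprime. This is impossible for $n\geq4$ by Proposition~\ref{Prop high}, and gives (c) for $n=3$ by Proposition~\ref{Prop three}. For $n=2$, the smooth curves $D$ and $E$ are rational since $H^1(Z)=0$, and Lemma~\ref{Lem rational curves} reduces us to $e\leq1$.
\end{proof}

\section{The criterion for surfaces}\label{Sec surfaces}
From now on we work over $\CC$. A variety is \emph{acyclic} if it has the integral homology of a point, and $\bar\kappa$ denotes the logarithmic Kodaira dimension. We use two classical results.

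\begin{Thm}[\cite{Ramanujam,Morrow}]\label{Thm RM}
The boundary of a simple normal crossings compactification of $\A^2$ is a tree of rational curves. Successively contracting boundary $(-1)$-curves with at most two neighbours, for as long as possible, turns it into a chain.
\end{Thm}

\begin{Thm}[{Fujita, Miyanishi--Sugie; see \cite{Fujita} and \cite[Ch.~3, \S4]{Miyanishi}}]\label{Thm FMS}
A smooth acyclic surface is affine. If it has $\bar\kappa\leq0$, then it is isomorphic to $\A^2$.
\end{Thm}

\begin{Cor}\label{Cor torsor}
Let $V\to V'$ be an affine bundle. If $V'$ is an affine space, then so is $V$. The converse holds if $\dim V'=2$.
\end{Cor}

\begin{proof}
Affine bundles on affine space are trivial by the Quillen--Suslin theorem. If $V$ is an affine space, then $V'$ is smooth, acyclic and dominated by an affine space, so $\bar\kappa(V')=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 2}]
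We may assume (a), so that
\begin{equation}\label{Eq det}
(D\cdot E)^2-D^2E^2=1.
\end{equation}
If $D\cdot E=1$, then one of the curves has self-intersection $0$. It is a fibre of a ruling and the other curve is a section, so (b) and (c) hold and $U\cong\A^2$. We therefore assume $D\cdot E\neq1$.

Let $\wt X\to X$ be the minimal embedded resolution, $T$ the reduced preimage of $Z$, and $\wt D,\wt E$ the strict transforms. The other components of $T$ are called exceptional. If $U\cong\A^2$, or if (b) holds, then $T$ is a tree of rational curves. In both cases $D$ and $E$ are thus rational and unibranch, and they meet in a single point $o$, which is blown up. By minimality, every exceptional $(-1)$-curve has at least three neighbours in $T$.

\emph{Necessity.} Let $U\cong\A^2$, and contract $T$ to a chain as in Theorem~\ref{Thm RM}. Let $C$ be an exceptional $(-1)$-curve, and call the connected components of $T-C$ its branches. The number of neighbours of $C$ drops only when an entire branch has been contracted, so this must happen to some branch. Then $C$ acquires self-intersection at least $0$, so it is never contracted. The first curve to be contracted in that branch is a $(-1)$-curve of $T$ with at most two neighbours, hence is $\wt D$ or $\wt E$.

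If $C$ lay over a point other than $o$, then this branch would contain the whole preimage of $o$. That preimage includes an exceptional $(-1)$-curve, which is never contracted. So $Z$ is smooth away from $o$, proving (b).

We have also seen that one strict transform, say $\wt D$, is a $(-1)$-curve. Suppose that $\wt E^2\leq-2$. Then every contracted curve other than $\wt D$ is adjacent in $T$ to a previously contracted one. So the union of the contracted curves is connected, and it equals a branch of $C$. This holds for every exceptional $(-1)$-curve, so $C$ is the only one. The final chain therefore consists of $C$, with self-intersection $c\geq0$, between two nonempty chains of curves of self-intersection at most $-2$. The negative of its intersection matrix has determinant
\[
-c\,d_1d_2-d_1'd_2-d_1d_2'\leq-2,
\]
where $d_i\geq1$ are the corresponding determinants for the two chains, and $d_i'\geq1$ those with the neighbour of $C$ removed. This is absurd, because the boundary curves form a basis of a unimodular lattice. So (c) holds.

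\emph{Sufficiency.} By (a) and (b), the map $H^i(X,\ZZ)\to H^i(Z,\ZZ)$ is bijective for $i\leq3$, so $U$ is acyclic. By Theorem~\ref{Thm FMS}, it suffices to show that $\bar\kappa(U)\leq0$. Each of $\wt D$ and $\wt E$ has one neighbour in $T$. If $\wt E^2\geq0$, then $\wt E$ is nef and $(K_{\wt X}+T)\cdot\wt E=-1$, so $\bar\kappa(U)=-\infty$. The same applies to $\wt D$, so we may assume that $\wt D^2=\wt E^2=-1$.

Let $C$ be an exceptional $(-1)$-curve. It meets at most two other exceptional curves, so we may assume that it meets $\wt E$. If it also met $\wt D$, then $\wt D-\wt E$ would be the pullback of $D-E$. This would give $D^2=E^2=D\cdot E-1$, and then $D\cdot E=1$ by \eqref{Eq det}. So $C$ has exactly two further neighbours $H_1$ and $H_2$.

The divisor $F=C+\wt E$ is the fibre over $\infty$ of a $\PP^1$-fibration $\phi\colon\wt X\to\PP^1$. The curves $H_1$ and $H_2$ are sections, and all other components of $T$ lie in fibres. Let $\sigma_p$ be the number of components of $\phi^{-1}(p)$ not in $T$. The components of $T$ form a basis of $\Pic(\wt X)$, so comparing ranks gives $\sum_p(\sigma_p-1)=0$. As $T$ is a tree, $\sigma_p=0$ only for $p=\infty$. Hence $\sigma_p=1$ for all $p\in\A^1$ but one, say for all $p\neq0$.

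For $p\neq0,\infty$, let $G$ be the component of $\phi^{-1}(p)$ not in $T$, and $m$ its multiplicity. By (a), the ring $\OO(U)$ is factorial with constant units, so $\phi-p$ is an $m$-th power. The general fibre of $\phi$ is irreducible, so $m=1$. We may therefore contract $\phi^{-1}(p)$ onto $G$. The divisor $T-F$ has two connected components, one containing $H_1$ and one containing $H_2$. After the contractions, $U\cap\phi^{-1}(\Gm)$ is thus the complement of two disjoint sections in a $\PP^1$-bundle over $\Gm$. So $U$ contains $\Gm^2$ as an open subset, and $\bar\kappa(U)\leq0$.
\end{proof}

\section{The criterion for quadric bundles}\label{Sec quadrics}
Let $D$ and $E$ be prime divisors of degrees $1$ and $2$. They form a basis of $\Pic(X)$ if and only if $E\sim2D+\varepsilon f$ with $\varepsilon=\pm1$, which we assume throughout. Then $Y=X\setminus D$ is an affine bundle of rank $r=n-1$. The variety $W=E\setminus D$ is cut out in $Y$ by a section $Q$ of $\pi^*\OO(\varepsilon)$ of degree at most $2$ on each fibre.

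The group $H^i_c(Y,\ZZ)$ is $\ZZ$ for $i=2r,2r+2$ and zero otherwise, and the class of $W$ generates $H^2(Y,\ZZ)$. So $U=Y\setminus W$ is acyclic if and only if
\begin{equation}\label{Eq acyclic}
H^*_c(W,\ZZ)\cong H^*_c(\A^r,\ZZ).
\end{equation}
Until the proof of Theorem~\ref{thm 3}, we assume that $Q$ is \emph{essential}: on the generic fibre, it is not constant along any direction.

Given a point $\infty\in\PP^1$, choose a coordinate $s$ on its complement $\A^1$, set $\tau=1/s$, and trivialise $Y$ over $\A^1$. Then $Q$ becomes a polynomial $Q(s,x_1,\ldots,x_r)$, and $s^{-\varepsilon}Q$ is an equation for $W$ near $Y_\infty$. Hence
\[
t=Q^{-\varepsilon}
\]
is a regular function on $U$ whose divisor is $H=U\cap Y_\infty$.

\subsection{The degenerate fibres}
Up to scalars and affine transformations, each fibre of $W$ has one of the following equations. The last column is explained in the proof below.
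\[
\begin{array}{llll}
\text{paraboloid:}&x_1^2+\ldots+x_j^2+x_{j+1}&(0\leq j<r)&\quad\text{none}\\
\text{central:}&x_1^2+\ldots+x_j^2+1&(0\leq j\leq r)&\quad2r-j-1\\
\text{cone:}&x_1^2+\ldots+x_j^2&(1\leq j\leq r)&\quad2r-j-1,\ 2r-j.
\end{array}
\]

\begin{Prop}\label{Prop types}
Assume $r\geq2$ and \eqref{Eq acyclic}. For a suitable point $\infty$ and suitable coordinates, one of the following holds:
\begin{itemize}[leftmargin=3.2em,itemsep=0em]
\item[\textup{(P)}] $W_\infty=\varnothing$, and all other fibres are paraboloids;
\item[\textup{(C$_k$)}] $W_\infty=\varnothing$ and $Q=x_1^2+\ldots+x_r^2+s^k$, where $k=1$ or both $r$ and $k$ are odd;
\item[\textup{(H)}] $r=2$, $Q=uv-1$, and $W_\infty$ is a line, a double line or a parabola.
\end{itemize}
\end{Prop}

\begin{proof}
The map $\pi\colon W\to\PP^1$ is flat. Its trace map, which commutes with base change \cite[XVIII, Thm.~2.9]{SGA4}, defines a triangle
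\[
\mathscr K\to R\pi_!\FF_2\to\FF_2[2-2r].
\]
By \eqref{Eq acyclic}, the group $H^i(\PP^1,\mathscr K)$ is $\FF_2$ for $i=2r-1$ and zero otherwise. The central quadric in $\A^j$ is diffeomorphic to the tangent bundle of $S^{j-1}$, and the quadric cone is the cone over the unit tangent bundle. It follows that the stalk $\mathscr K_p$ has cohomology $\FF_2$ in the degrees listed in the table, and zero in all other degrees. (For a double hyperplane, note that the trace is zero.) Write $\mathscr H^i$ for the cohomology sheaves of $\mathscr K$.

If the general fibre is a paraboloid, then $\mathscr K$ has finite support, and we get (P).

Otherwise, as $Q$ is essential, its quadratic part is nondegenerate exactly over a dense open set $\iota\colon V\hookrightarrow\PP^1$. We have $\mathscr H^i=0$ for $i<r-1$, and $\mathscr H^{r-1}$ has stalk $\FF_2$ on $V$ and $0$ elsewhere. Since $H^0(\mathscr H^{r-1})=H^{r-1}(\mathscr K)=0$, its specialisation maps are injective, so $\mathscr H^{r-1}=\iota_!\FF_2$ and $V\neq\PP^1$. Since $H^1_c(V,\FF_2)$ injects into $H^r(\mathscr K)=0$, we get $V=\A^1$. By Harder's theorem \cite[Ch.~VII, \S3]{Lam}, a unimodular quadratic form over $\CC[s]$ is isometric to a constant one. Completing the square gives
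\[
Q=x_1^2+\ldots+x_r^2+c(s).
\]

Suppose that $c=0$, and compute Hodge--Deligne polynomials, writing $\mathbf L$ for that of $\A^1$. We have $[W]=\mathbf L^r$. For even $r$ this gives $[W_\infty]=\mathbf L^{r/2}-\mathbf L^{r/2+1}$, whose leading coefficient is negative, which is impossible. For odd $r$ it gives $W_\infty=\varnothing$. Then $W$ is the product of $\A^1$ and a cone, so $H^{r+1}_c(W,\FF_2)\neq0$, contradicting \eqref{Eq acyclic}.

So $c\neq0$; let $\nu$ be its number of distinct roots. The sheaves $\mathscr H^i$ with $i\geq r$ have finite support, and each root of $c$ contributes one dimension to $\mathscr H^r$. The only possible nonzero differential in the hypercohomology spectral sequence is
\[
d_2\colon H^0(\mathscr H^r)\to H^2(\mathscr H^{r-1})=\FF_2,
\]
and it is injective since $H^r(\mathscr K)=0$.

If $r\geq3$, then $d_2$ is bijective, and the class in degree $2r-1$ comes from $\mathscr K_\infty$. So $W_\infty$ is empty or a double hyperplane. The latter would leave a class in degree $2r-2>r$. Hence $W_\infty=\varnothing$ and $\nu=1$.

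If $r=2$, then $\dim H^3(\mathscr K)=1$ gives $\dim H^0(\mathscr H^3)=\dim H^0(\mathscr H^2)\leq1$. By the table, either $W_\infty=\varnothing$ and $\nu=1$, or $\nu=0$ and $W_\infty$ is a line, a parabola or a double line. The second case is (H).

When $\nu=1$, we may take $c=s^k$. Then \eqref{Eq acyclic} says that the link of this singularity is a homology sphere. This happens exactly when $k=1$ or $r$ and $k$ are odd \cite[\S\S8--9]{Milnor}.
\end{proof}

\subsection{Coordinates when a fibre is empty}
Assume $W_\infty=\varnothing$, and scale $Q$ so that $s^{-\varepsilon}Q=1$ on $H=Y_\infty$. Then $z=s-1/t$ is regular on $U$, and $t/\tau=1+tz$.

Put $\oo=\CC[[\tau]]$. The extension $Y$ of $\A^1\times\A^r$ to $\PP^1$ corresponds to its set of $\oo$-points, which is a coset $B=\xi+\Lambda$ of a lattice $\Lambda\subseteq\CC((\tau))^r$. Our assumption reads
\begin{equation}\label{Eq ball}
Q(B)\subseteq s^\varepsilon(1+\tau\oo).
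\end{equation}
Every coset of a lattice satisfying \eqref{Eq ball} defines such a variety $U$, and $U\setminus H$ does not depend on the coset. Call $B$ \emph{good} if $U\cong\A^1\times\A^r$ with first coordinate $t$.

Let $R=\CC[t,z]$, and let $\rho\colon\Spec R\to\PP^1$ be given by $s=(1+tz)/t$. The function
\[
\Psi=(t^\varepsilon Q-1)/t
\]
is regular on the trivial affine bundle $\rho^*Y$. Modulo $t$ it is $\varepsilon z$ plus a function on $Y_\infty$, so it is not divisible by $t$. The projection $\{\Psi=0\}\to Y$ lands in $U$, and the functions $t,z$ on $U$ give an inverse. So $U\cong\{\Psi=0\}$; in particular $U$ is affine. Clearing denominators gives the following test.
\begin{itemize}
\item[$(*)$] If $y_1,\ldots,y_r\in\OO(U)$ generate $\OO(U\setminus H)$ over $\CC[t^{\pm1}]$ and are algebraically independent on $H$, then $\OO(U)=\CC[t,y_1,\ldots,y_r]$, so $B$ is good.
\end{itemize}

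\begin{Lemma}\label{Lem enlarge}
Let $B\subseteq B'$ both satisfy \eqref{Eq ball}. If $B'$ is good, then so is $B$.
\end{Lemma}

\begin{proof}
By induction we may assume that $\Lambda'/\Lambda$ has length $1$. Near $\infty$ there are then affine coordinates $x_1',\ldots,x_r'$ on $Y'$ such that $x_1'/\tau,x_2',\ldots,x_r'$ are coordinates on $Y$. Write $\OO(U')=\CC[t,y_1,\ldots,y_r]$. After an automorphism of $\CC[y_1,\ldots,y_r]$, we have $y_i=x_i'$ on $H'$. Then $y_1/t$ is regular on $U$, and on $H$ it equals $x_1'/\tau$ plus a polynomial in $x_2',\ldots,x_r'$. Apply $(*)$ to $y_1/t,y_2,\ldots,y_r$.
\end{proof}

The next lemma is a standard device in the theory of linear planes of Sathaye and Russell; we include the short proof.

\begin{Lemma}\label{Lem plane}
Let $A$ be a noetherian ring, $g\in A$ and $\Phi\in A[y]$. Assume that $\Phi\equiv cy$ modulo $\sqrt{(g)}$, where $c\in A$ is invertible modulo $g$. Then $A[y,w]/(gw+\Phi)\cong A[v]$ over $A$.
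\end{Lemma}

\begin{proof}
By Hensel's lemma, $\Phi$ has a root modulo $g$. After translating $y$ and $w$, we have $\Phi=y\,u(y)$ with $\alpha g+\beta u=1$ for some $\alpha,\beta\in A[y]$. The maps $(y,w)\mapsto(gv,-v\,u(gv))$ and $v\mapsto\alpha y-\beta w$ are mutually inverse.
\end{proof}

\begin{Prop}\label{Prop P}
In case \textup{(P)}, we have $U\cong\A^{r+1}$ and $W\cong\A^r$.
\end{Prop}

\begin{proof}
The kernel of the quadratic part of $Q$ is a direct summand of $\CC[s]^r$ of rank $1$. So we may write $Q=g(s)x_r+Q'(s,x')$ with $g\neq0$ and $x'=(x_1,\ldots,x_{r-1})$. For each root $\lambda$ of $g$, the polynomial $Q'(\lambda,x')$ defines a paraboloid.

By Lemma~\ref{Lem enlarge}, we may add multiples of the last basis vector to $\Lambda$ until $gx_r$ maps the intersection of $\Lambda$ with the $x_r$-axis onto $s^\varepsilon\tau\oo$. Choose affine coordinates $y_1,\ldots,y_{r-1},w$ on $\rho^*Y$ over $R$ such that the $y_i$ are constant in the $x_r$-direction. Then $\Psi=\hat gw+\Phi(y)$. Here $\hat g\in R$ has no zero on $\{t=0\}$, and is a unit times $g(s)$ on $\{t\neq0\}$. Thus $R/\sqrt{(\hat g)}$ is a product of copies of $\CC[t^{\pm1}]$, indexed by the roots $\lambda$ of $g$.

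On the factor indexed by $\lambda$ we have $\Phi=t^{\varepsilon-1}(Q'(\lambda,x')-t^{-\varepsilon})$, and $x'$ differs from $y$ by an affine transformation. The group $\operatorname{SL}_{r-1}(\CC[t^{\pm1}])$ is generated by elementary matrices. So on this factor, $\Phi$ is a unit times the image of $y_1$ under a composite of automorphisms of the form $y_i\mapsto y_i+P(y_j:j\neq i)$. Such automorphisms lift to $R$, simultaneously for all $\lambda$. After this change of coordinates, Lemma~\ref{Lem plane} applies with $A=R[y_2,\ldots,y_{r-1}]$. So $\OO(U)$ is a polynomial ring over $R$, and $B$ is good.

The same argument, applied to $gx_r+Q'$ over $\CC[s]$, gives $W\cong\A^r$.
\end{proof}

\begin{Prop}\label{Prop C}
In case \textup{(C$_1$)}, for any $r\geq1$, we have $U\cong\A^{r+1}$ and $W\cong\A^r$.
\end{Prop}

\begin{proof}
The second statement is clear. With our scaling, $Q=q(x)+as$ for a nondegenerate form $q$ and some $a\in\CC^\times$. So the $x_i$ generate $\OO(U\setminus H)$ over $\CC[t^{\pm1}]$. Write $\langle x,y\rangle=q(x+y)-q(x)-q(y)$ and $m=\frac{1-\varepsilon}2\in\{0,1\}$. Condition \eqref{Eq ball} says that
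\begin{equation}\label{Eq lattice}
q(\xi)\in s^\varepsilon-as+\tau^{2m}\oo,\qquad\langle\xi,\Lambda\rangle\subseteq\tau^{2m}\oo,\qquad q(\Lambda)\subseteq\tau^{2m}\oo.
\end{equation}

Every lattice on which $q$ takes values in $\oo$ lies in a self-dual lattice $L$. Indeed, a maximal such lattice has an orthogonal basis $e_i$ with $q(e_i)\in\{1,\tau\}$. The value $\tau$ occurs an even number of times, by the discriminant. If $q(e_1)=q(e_2)=\tau$, we could adjoin $(e_1+\sqrt{-1}\,e_2)/\tau$, so it does not occur. Gluing such an $L$ to $\CC[s]^r$ gives an orthogonal bundle on $\PP^1$, whose structure group reduces to a maximal torus \cite{Grothendieck}. After a linear change of coordinates over $\CC[s]$, we thus have
\[
q=\sum_ix_ix_{r+1-i},\qquad L=\bigoplus_i\tau^{a_i}\oo,\qquad a_i+a_{r+1-i}=0 .
\]

If $\varepsilon=a=1$, then $q$ is integral on $\oo\xi+\Lambda$. By Lemma~\ref{Lem enlarge} we may take $B=L$, and $(*)$ applies to the functions $t^{-a_i}x_i$.

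Otherwise $q(\xi)$ has a simple pole. By \eqref{Eq lattice}, we can choose $L$ containing $\tau\xi$ and $\tau^{-m}\Lambda$. Let $\eta\in\oo^r$ be the coordinate vector of $\tau\xi$ in $L$. As $q(\eta)$ has valuation $1$, the vector $\eta^0=\eta(0)$ is nonzero and isotropic. By Lemma~\ref{Lem enlarge}, we may enlarge $B$ to the set of points
\begin{equation}\label{Eq param}
x_i=\tau^{a_i-1}(\eta_i+\tau^{m+1}\mu_i),\qquad\mu\in\oo^r,\quad\langle\eta,\mu\rangle\in\tau^{m+1}\oo,
\end{equation}
which still satisfies \eqref{Eq lattice}. Coordinates on $H$ are given by $\mu^0=\mu(0)\in(\eta^0)^\perp$ and the value $\beta$ of $\tau^{-m-1}\langle\eta,\mu\rangle$ at $\tau=0$. Up to an additive constant, $z|_H=-\varepsilon(\beta+q(\mu^0))$. So $(z,\mu^0)$ are also coordinates on $H$.

By \eqref{Eq param}, the functions $y_i=(t^{1-a_i}x_i-\eta^0_i)/t$ are regular on $U$. The identity $q(\eta^0+ty)=t^2q(x)=t^2(t^{-\varepsilon}-as)$ becomes
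\[
\langle\eta^0,y\rangle=t^{2m}-a-tw,\qquad\text{where }w=az+q(y).
\]
Fix a linear projection $\CC^r\to(\eta^0)^\perp$, let $y'$ be the image of $y$, and set $A=\CC[t,w,y']\subseteq\OO(U)$. The last identity shows that $A$ contains all $y_i$, hence also $z$, and that $A[1/t]=\OO(U\setminus H)$. It also shows that modulo $tA$, the function $q(y)$ is a polynomial in $y'$. So $A=\CC[t,z',y']$ for some $z'\equiv z\pmod{tA}$.

Finally, expand \eqref{Eq param} along $H$ using $\tau=t/(1+tz)$. If $m=0$, we get $y'|_H=\mu^0+p_0(z)$ for a vector of polynomials $p_0$, so $(*)$ applies to $(z',y')$. If $m=1$, we get
\[
y'\equiv p_0(z)+t\,(\mu^0+p_1(z))\pmod{t^2}
\]
for vectors of polynomials $p_0$ and $p_1$. In particular, every element of $A$ restricts to a polynomial in $z$ on $H$. So $y''=(y'-p_0(z'))/t$ is regular on $U$, and on $H$ it equals $\mu^0$ plus a vector of polynomials in $z$. Then $(*)$ applies to $(z',y'')$.
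\end{proof}

\subsection{Families of hyperbolas and the proof of the criterion}

\begin{Prop}\label{Prop H}
In case \textup{(H)}, if $U$ is acyclic, then $U\cong\A^3$ and $W\cong\A^2$.
\end{Prop}

\begin{proof}
Let $i$ and $j$ be the orders of $u$ and $v$ along $H$, and set $u_1=t^{-i}u$ and $v_1=t^{-j}v$. These are regular on $U$, and $uv=1+t^{-\varepsilon}$ gives $u_1v_1=1+t$. The map $\psi=(u_1,v_1)\colon U\to\A^2$ is a trivial $\A^1$-bundle, with coordinate $s$, over the complement of the hyperbola $G=\{u_1v_1=1\}$. The scheme-theoretic preimage of $G$ is $H=\A^2\setminus W_\infty\cong\Gm\times\A^1$.

As $U$ and $\A^2$ are acyclic, the Gysin sequences give isomorphisms
\[
H^1(G,\ZZ)\cong H^2(\A^2\setminus G,\ZZ)\cong H^2(U\setminus H,\ZZ)\cong H^1(H,\ZZ),
\]
whose composite is $\psi^*$. So $u_1|_H$ generates the units of $H$ modulo constants. Thus all fibres of $\psi$ are affine lines, and $\psi$ is smooth.

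Such a map is an affine bundle. Indeed, \'etale locally on the base it has a section. A coordinate on the generic fibre vanishing at this section can locally be rescaled to have exactly the section as its divisor, and it is then a coordinate on every fibre. Hence $U\cong\A^3$.

We claim that $W$ is smooth. This is clear unless $W_\infty$ is a double line $\{\lambda^2=0\}$. In that case put $u'=\tau^{-i}u$ and $v'=\tau^{-j}v$, which restrict to nonzero affine-linear functions on $Y_\infty$. If $\varepsilon=-1$, then $u'v'=1$ and $t/\tau=\lambda^2$ on $H$. So $u_1|_H$ is a constant times $\lambda^{-2i}$, contradicting the above. Hence $\varepsilon=1$, and $W$ has local equation $u'v'-\tau$. Both $u'$ and $v'$ vanish on $W_\infty$, proving the claim.

By \eqref{Eq acyclic}, the surface $W$ is now acyclic. It contains $\A^1\times\Gm$ as an open subset, so $W\cong\A^2$ by Theorem~\ref{Thm FMS}.
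\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
Under the hypothesis of either (a) or (b), we have $E\sim2D\pm f$ and \eqref{Eq acyclic} holds. As in \cite[\S3]{vDdB}, we begin with a linear projection. The directions along which $Q$ is generically constant form a subbundle of the bundle of translations of $Y$. Let $Y'$ be the quotient of $Y$ by this subbundle, and now write $r$ for its rank. Then $Q$ descends to an essential section on $Y'$, with zero locus $W'$ and complement $U'$. The maps $U\to U'$ and $W\to W'$ are affine bundles, so $U'$ is acyclic.

Let $r\geq2$. By Propositions \ref{Prop types}, \ref{Prop P}, \ref{Prop C} and \ref{Prop H}, either $U'$ and $W'$ are both affine spaces, or we are in case (C$_k$) with $r,k\geq3$ odd. In the first case $U$ and $W$ are affine spaces. In the second, $W\cong W'\times\A^{n-1-r}$ is the singular hypersurface in (b). This proves both statements.

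Let $r=1$, and let $D',E'$ be the boundary curves of $U'$ in the projective completion of $Y'$. If $U\cong\A^n$, then $U'\cong\A^2$ by Corollary~\ref{Cor torsor}. So $W'\cong\A^1$ by Theorem~\ref{thm 2}, and $W\cong\A^{n-1}$.

Conversely, if $W\cong\A^{n-1}$, then $W'$ is a smooth acyclic curve. So $W'\cong\A^1$, and $D'\cap E'$ is a single point $o$. If $E'$ is smooth, then $U'\cong\A^2$ by Lemma~\ref{Lem rational curves} and Theorem~\ref{thm 1}. Otherwise the fibre through $o$ meets $E'$ only at $o$. Taking it as the fibre at infinity, we get $W'_\infty=\varnothing$ and $Q=x^2+c(s)$. As $W'\cong\A^1$, the polynomial $c$ has degree $1$, so $U'\cong\A^2$ by Proposition~\ref{Prop C}. In both cases $U\cong\A^n$.
\end{proof}

\appendix
\section{Examples}
We first show that smoothness in codimension $2$ cannot be weakened to normality in Theorem~\ref{thm 1}.

\begin{Ex}\label{Ex normal}
Let $n\geq3$ and $e\geq2$, and let $F(x_1,\ldots,x_{n-1})$ be a form of degree $e$ defining a smooth hypersurface. In $\PP^1\times\PP^{n-1}$, take $D=\{x_0=0\}$ and $E=\{s_0x_0^e+s_1F=0\}$. The singular locus $\{s_1=x_0=F=0\}$ of $E$ has codimension $2$ in $E$, so $E$ is normal. We have $U\cong\{s_0+s_1F=1\}\subseteq\A^{n+1}$, which is isomorphic to $\A^n$.
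\end{Ex}

In Theorem~\ref{thm 2}, neither curve needs to be a section or a fibre.

\begin{Ex}\label{Ex singular}
Consider the smooth complete toric surface with rays
\begin{gather*}
(1,0),\ (1,1),\ (1,2),\ (1,3),\ (1,4),\ (1,5),\\
(2,11),\ (1,6),\ (0,1),\ (-1,-4),\ (0,-1),\ (1,-1).
\end{gather*}
The first and last rays span a chart $\A^2$. Its complement is a chain with self-intersections
\[
-2,\ -2,\ -2,\ -2,\ -3,\ -1,\ -2,\ -2,\ 0,\ -5 .
\]
Blow up a general point on the sixth curve and one on the ninth. The strict transform of the chain then contracts to a smooth point. The result is a Hirzebruch surface, in which $\A^2$ is the complement of the images of the two new curves. These have cusps of types $(2,11)$ and $(5,29)$. Unicuspidal curves of this kind are studied in \cite{McDuffSiegel}.
\end{Ex}

Finally, condition (c) of Theorem~\ref{thm 2} does not follow from (a) and (b), and Theorem~\ref{thm 3}(a) does not extend to cubics.

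\begin{Ex}\label{Ex cubic}
In $\PP^1\times\PP^1$, with base coordinate $s$ and fibre coordinate $x$, let $D=\{s=x\}$ and $E=\{s(1+x^3)=x\}$. These are smooth rational curves with $(D^2,D\cdot E,E^2)=(2,4,6)$, meeting only at the origin. The fibre $s=0$ meets $E$ transversally at the origin and is tangent to it at $x=\infty$.

Perform nine successive elementary transformations, each centred at the point where $E$ meets the fibre $s=0$ transversally. The first four centres lie on $D$, and each changes the three intersection numbers by $(-1,-1,3)$. The last five do not, and each changes them by $(1,2,3)$. We end with
\[
(D^2,D\cdot E,E^2)=(3,10,33),
\]
so $D$ and $E$ form a basis of the Picard group. The curve $E$ now has arithmetic genus $9$ and a single singular point. This is a cusp of multiplicity $2$, and it is the only point of $D\cap E$. So $D\setminus E\cong E\setminus D\cong\A^1$. However, $\wt E^2\leq33-9\cdot4=-3$, so $U\not\cong\A^2$ by Theorem~\ref{thm 2}.

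If this surface is $\PP(\mathscr E)$, the same equations define divisors of degrees $1$ and $3$ in $\PP(\mathscr E\oplus\OO^{n-2})$ that form a basis of the Picard group. This replaces $E\setminus D$ and $U$ by vector bundles over them. For every $n\geq2$, we thus have $E\setminus D\cong\A^{n-1}$, whereas $U\not\cong\A^n$ by Corollary~\ref{Cor torsor}.
\end{Ex}

\end{document}
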